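\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{Ramsey number of a triangle versus a graph of a given order and size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sidorenko conjectured that $R(K_3,H)\le m+n$ for every graph $H$ with $n$ vertices and $m$ edges. We show that $R(K_3,H)\le m+\lfloor 3n/2\rfloor$ for all but finitely many graphs $H$, so the conjecture holds for them up to an additive $n/2$. We also prove the conjecture itself for all graphs whose average degree exceeds an absolute constant.
\end{abstract}

\section{Introduction}

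Given graphs $G$ and $H$, we write $R(G,H)$ for the least $N$ such that no red-blue colouring of the edges of $K_N$ avoids both a red $G$ and a blue $H$. The case $G=K_3$ is one of the oldest topics in Ramsey theory. Erd\H{o}s and Szekeres~\cite{ES} showed that $R(K_3,K_n)\le\binom{n+1}{2}$, and the order of magnitude $n^2/\log n$ was determined by Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} and by Kim~\cite{Kim}. At the sparse end, Chv\'atal~\cite{Chv} proved that $R(K_3,H)=2n-1$ for every tree $H$ on $n$ vertices.

One would like a single bound that applies to every graph $H$. Harary asked for the best such bound in terms of the number of edges $e(H)$. Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS} obtained roughly $8e(H)/3$, and Sidorenko~\cite{Sid91} lowered this to roughly $5e(H)/2$. The answer predicted by Harary was then confirmed twice, independently.

\begin{theorem}[Goddard and Kleitman~\cite{GK}; Sidorenko~\cite{Sid93}]\label{thm:harary}
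If $H$ has no isolated vertices, then $R(K_3,H)\le 2e(H)+1$.
\end{theorem}

Trees show that Theorem~\ref{thm:harary} is sharp. For cliques, however, it is weaker than the Erd\H{o}s--Szekeres bound by a factor of about two. Sidorenko proposed that this factor can always be recovered by also taking the number of vertices $|H|$ into account.

\begin{conjecture}[Sidorenko~\cite{Sid91}]\label{conj}
Every graph $H$ satisfies $R(K_3,H)\le e(H)+|H|$.
\end{conjecture}

The conjecture is recorded in Radziszowski's survey~\cite{Rad}. It equals Chv\'atal's bound for trees and the Erd\H{o}s--Szekeres bound for cliques, and for connected graphs it implies Theorem~\ref{thm:harary}. Our main result attains the conjectured coefficient of $e(H)$, at the price of a slightly larger coefficient of $|H|$.

\begin{theorem}\label{thm:main}
Every graph $H$ with $|H|$ sufficiently large satisfies $R(K_3,H)\le e(H)+\lfloor 3|H|/2\rfloor$.
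\end{theorem}

This improves on Theorem~\ref{thm:harary} for all large graphs of average degree at least $3$, with no assumption on the maximum degree. Along the way we prove Conjecture~\ref{conj} for graphs of large average degree.

\begin{theorem}\label{thm:dense}
There is a positive integer $C$ such that every graph $H$ satisfies $R(K_3,H)\le\max\{e(H),\,C|H|\}$.
\end{theorem}

We do not settle Conjecture~\ref{conj} in full. It remains open for graphs of bounded average degree, where Theorem~\ref{thm:main} misses it by $\lfloor |H|/2\rfloor$.

The proofs begin with a known step, used in~\cite{GK} and, for longer cycles, by Cambie, Freschi, Morawski, Petrova and Pokrovskiy~\cite{CFMPP}: deleting a vertex of minimum degree and applying induction yields a large red neighbourhood $T$. This set is a blue clique, and for Theorem~\ref{thm:main} we fill it last, by Hall's theorem. Given a probability distribution $\mu$ on $T$, we embed just over $|H|-|T|$ vertices outside $T$ so that every remaining vertex keeps a set of candidates of positive $\mu$-measure. We order $H$ so that its edges pay for the vertices that have to stay in $T$ (Claims~\ref{cl:weight} and~\ref{cl:size}). A fixed point argument (Lemma~\ref{lem:fixed}) then provides a distribution $\mu$ for which the candidates are spread evenly over $T$. Section~\ref{sec:prelim} contains the tools and the proof of Theorem~\ref{thm:dense}, and Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}.

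\smallskip

\textbf{Notation and terminology.}
We call a red-blue colouring of the edges of $K_N$ \emph{admissible} if it has no red triangle. The red neighbourhood of a vertex $x$ is denoted by $\Gamma(x)$. In an admissible colouring, every $\Gamma(x)$ spans a blue clique. Logarithms are natural. We use the Lov\'asz Local Lemma and Azuma's inequality, including its bounded differences form, as given in~\cite{AS}.

\section{Preliminary results}\label{sec:prelim}

We first record the step that produces a large blue clique.

\begin{lemma}[see~\cite{CFMPP,GK}]\label{lem:degree}
Let $H$ be a graph on $n\le N$ vertices and let $v$ be a vertex of minimum degree $\delta$. Suppose that an admissible colouring of $K_N$ contains a blue $H-v$ but no blue $H$. Then its maximum red degree $t$ satisfies $t<n$ and $\delta t\ge N-n+1$.
\end{lemma}

\begin{proof}
There is no blue $K_n$, so $t<n$. Fix a blue copy of $H-v$. None of the $N-n+1$ vertices outside it can play the role of $v$, so each is joined in red to the image of one of the $\delta$ neighbours of $v$.
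\end{proof}

For Theorem~\ref{thm:dense} we need the following special case of the main result of Anderson, Bernshteyn and Dhawan~\cite{ABD} on correspondence colouring.

\begin{theorem}[\cite{ABD}]\label{thm:ABD}
Let $\Lambda$ be sufficiently large and let $J$ be a triangle-free graph of maximum degree at most $\Lambda$. Suppose that $V(J)$ is partitioned into independent sets of size at least $5\Lambda/\log\Lambda$, and that the edges between any two parts form a matching. Then $J$ has an independent set with one vertex in each part.
\end{theorem}

We obtain the matching condition by passing to random sublists, in the spirit of Loh and Sudakov~\cite{LS}.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $c:=e^{-9600}/2$. Choose an integer $\ell$ so large that Theorem~\ref{thm:ABD} applies with $\Lambda:=\lceil 1000\ell/c\rceil$ and that $\ell\ge5\Lambda/\log\Lambda$. Let $C$ be large in terms of $c$ and $\ell$.

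Fix an admissible colouring of $K_N$. Suppose that some graph $H$ with $\max\{e(H),C|H|\}\le N$ has no blue copy, and take one with $n:=|H|$ minimum. Put $d:=N/n\ge C$. The minimum degree of $H$ is at most $2d$, so by Lemma~\ref{lem:degree} the maximum red degree $t$ satisfies $n/3\le t<n$. Let $T$ be a red neighbourhood of size $t$, and let $Y$ consist of the vertices outside $T$ with at most $4t/d$ red neighbours in $T$. At most $tn$ red edges meet $T$, so $|Y|\ge N-n-N/4\ge N/2$.

Let $W$ be the set of vertices of $H$ of degree greater than $30d$, so that $|W|\le n/15$. We place some vertices of $H$ in $T$ one at a time, each at a uniformly random unused vertex. For $v\notin W$, let $L(v)$ be the set of vertices of $Y$ joined in blue to the images of all neighbours of $v$ placed so far. Call $v$ \emph{endangered} if $|L(v)|<cN$. We keep placing vertices that lie in $W$ or are endangered, and stop when none is left or when at least $t/2$ vertices have been placed.

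Suppose that a neighbour of $v\notin W$ is placed while $v$ is not endangered, and let $X$ be the proportion of $L(v)$ that is removed. Then $X\le n/(cN)\le1/2$, so $1-X\ge e^{-2X}$, and the conditional expectation of $X$ is at most $(4t/d)/(t/2)=8/d$. The sum of these proportions therefore has expectation at most $240$. For $v$ to become endangered it must exceed $\frac12\log\frac1{2c}=4800$, which has probability at most $1/20$. Fix an outcome in which at most $n/20$ vertices become endangered. As $n/15+n/20<t/2$, the process stopped because no vertex was left to place. Hence the graph $H'$ induced by the unplaced vertices has maximum degree at most $30d$, and $|L(v)|\ge cN$ for all $v\in V(H')$.

For each $v\in V(H')$ take $\ell$ uniformly random \emph{samples} from $L(v)$, all independently. Call two samples \emph{linked} if they belong to adjacent vertices of $H'$ and their values are joined in red. We have three kinds of bad events.
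\begin{itemize}
\item Two given samples have the same value. This has probability at most $1/(cN)$, and each sample is involved in at most $n\ell$ such events.
\item A given sample is linked to two given samples of one neighbouring vertex. This has probability at most $(cd)^{-2}$, and each sample is involved in at most $45d\ell^2$ such events.
\item A given sample is linked to $\Lambda$ given samples of neighbouring vertices. This has probability at most $(cd)^{-\Lambda}$, and each sample is involved in at most $(\Lambda+1)\binom{\lfloor30d\ell\rfloor}{\Lambda}\le(\Lambda+1)(cd/12)^\Lambda$ such events.
\end{itemize}
For a bad event $E$ involving $s$ samples, set $x_E:=2^s\,\mathbb P(E)$. The sum of $x_E$ over the events involving a fixed sample is at most
\[
\frac{4\ell}{cd}+\frac{360\ell^2}{c^2d}+\frac{2(\Lambda+1)}{6^{\Lambda}}\le\frac12 .
\]
So the product of $1-x_{E'}$ over the events $E'$ sharing a sample with $E$ is at least $2^{-s}$, and by the Local Lemma we can avoid all bad events. The graph of links is triangle-free because the colouring is admissible. Theorem~\ref{thm:ABD} now selects one sample for each vertex of $H'$ so that no two are linked. Together with the vertices placed in $T$, these form a blue $H$, a contradiction.
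\end{proof}

From now on, $C$ is the constant of Theorem~\ref{thm:dense}. The next lemma covers the case in which a red neighbourhood can hold almost all of $H$.

\begin{lemma}\label{lem:almost}
There is $\eps\in(0,1/4)$ such that the following holds for all large $n$. Let $H$ have $n$ vertices and at most $Cn$ edges. If an admissible colouring of $K_N$ has maximum red degree $t$, where $(1-2\eps)n\le t<n$ and $N-t\ge4t/3$, then it contains a blue $H$.
\end{lemma}

\begin{proof}
Let $c:=4^{-4C}/3$ and $\eps:=c/(40C)$. Let $T$ be a red neighbourhood of size $t$ and let $Y$ be its complement. At least $n/2$ vertices of $H$ have degree at most $4C$, and they contain an independent set of size at least $n/(8C+2)$. Let $I$ be a subset of it of size $\lceil(n-t)/c\rceil\le n/(20C)+1$.

Map $V(H)\setminus I$ to $T$ by a uniformly random injection. For $v\in I$, let $L(v)$ be the set of vertices of $Y$ joined in blue to the images of all neighbours of $v$. Writing $f(y):=|\Gamma(y)\cap T|/t$, we have $\mathbb P(y\in L(v))\ge(1-f(y))^{4C}-O(1/t)$. The average of $f$ over $Y$ is at most $t/|Y|\le3/4$, so convexity gives $\E|L(v)|\ge2c|Y|$. Thus $|L(v)|\ge c|Y|\ge n-t$ with probability at least $c$. In some outcome this holds for at least $c|I|\ge n-t$ vertices $v\in I$. We embed $n-t$ of them at distinct vertices of their lists, and put the rest of $I$ on the unused vertices of $T$.
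\end{proof}

Finally, we need a way of balancing a continuous family of loads. The argument is the finite-dimensional case of the variational inequality of Hartman and Stampacchia~\cite{HS}. For an earlier use of topological methods in Hall-type problems, see Aharoni and Haxell~\cite{AH}.

\begin{lemma}\label{lem:fixed}
Let $S$ be a finite set, let $0<a<|S|$, and let $\mathcal M$ be the set of probability distributions $\mu$ on $S$ with $\mu(x)\le1/a$ for all $x$. Let $F\colon\mathcal M\to[0,\infty)^S$ be continuous. Suppose that $\sum_xF_x(\mu)\le\sigma$ for all $\mu$, and that $F_x(\mu)=0$ whenever $\mu(x)=0$. Then some $\mu\in\mathcal M$ satisfies $F_x(\mu)\le\sigma/(|S|-a)$ for all $x\in S$.
\end{lemma}

\begin{proof}
The set $\mathcal M$ is non-empty, compact and convex. By Brouwer's theorem, the map sending $\mu$ to the point of $\mathcal M$ nearest to $\mu-F(\mu)$ has a fixed point $\mu$. It satisfies $\langle F(\mu),\nu-\mu\rangle\ge0$ for all $\nu\in\mathcal M$. Let $\mu(x)>0$. If $\mu(x')<1/a$, then moving a little mass from $x$ to $x'$ shows that $F_{x'}(\mu)\ge F_x(\mu)$. There are at least $|S|-a$ such elements $x'$, so $(|S|-a)F_x(\mu)\le\sigma$.
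\end{proof}

\section{Main proof}\label{sec:main}

For the induction it is convenient to keep the colouring fixed and let $H$ vary. The following statement implies Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:main+}
If $N$ is sufficiently large, then every admissible colouring of $K_N$ contains a blue copy of every graph $H$ with $e(H)+\lfloor3|H|/2\rfloor\le N$.
\end{theorem}

\begin{proof}
Fix an admissible colouring of $K_N$, with maximum red degree $t$. Suppose that $H$ is a counterexample with as few vertices as possible. Let it have $n$ vertices, $m$ edges and minimum degree $\delta$. By Theorem~\ref{thm:dense} we have $m\le N<Cn$, so $n$ is large and $\delta<2C$. Let $\eps$ be given by Lemma~\ref{lem:almost}. All constants implicit in asymptotic notation below are absolute.

\begin{claim}\label{cl:basic}
We have $n/2\le t<n\le m$ and
\[
\delta>\frac{N-n}{t}\ge\frac mt+\frac12+\eps .
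\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:basic}]
Lemma~\ref{lem:degree} gives $t<n$ and $\delta t>N-n\ge m+\lfloor n/2\rfloor$. In particular $\delta\ge1$, so $m\ge\lceil n/2\rceil$ and $\delta t>n$. Hence $\delta\ge2$ and $m\ge n$. Also $t\ge m/\delta\ge n/2$ and $N-t\ge n+\lfloor n/2\rfloor\ge4t/3$. Lemma~\ref{lem:almost} now shows that $t<(1-2\eps)n$, and so $\lfloor n/2\rfloor\ge(1/2+\eps)t$.
\end{proof}

Put $h:=m/t+\eps/2$ and write $h+1/2=r+\theta$, where $r$ is an integer and $0\le\theta<1$. By Claim~\ref{cl:basic},
\begin{equation}\label{eq:par}
1<h<2C,\qquad 1\le r\le\delta-1,\qquad N-n\ge(r+\theta+\eps/2)\,t .
\end{equation}
Set
\[
\gamma:=\frac{\eps}{1000C},\qquad D:=\lceil4C/\gamma\rceil,\qquad b:=n-\lfloor(1-4\gamma)t\rfloor,\qquad t':=\lceil(1+2\gamma)t\rceil .
\]
Let $T$ be a red neighbourhood of size $t$ and let $Y:=V(K_N)\setminus T$. We aim to embed $b$ vertices of $H$ in $Y$ and the others in $T$. The set $W$ of vertices of $H$ of degree greater than $D$ has size at most $2m/D\le\gamma t$. Embed $W$ in $T$ arbitrarily, let $T'$ be the unused part of $T$, and put $H':=H-W$.

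Let $\mathcal M$ be the set of probability distributions $\mu$ on $T'$ with $\mu(x)\le1/(\gamma t)$ for all $x$. Until the last step of the proof, $\mu\in\mathcal M$ is arbitrary. For $y\in Y$ let $f(y):=\mu(\Gamma(y)\cap T')$. For $0\le i\le r$, let $f_i$ be the value in position $s_i:=b+it'+\lceil\gamma t\rceil$ when the numbers $f(y)$ are sorted in non-decreasing order, and let $g_i:=f_i+\gamma^2$. These positions exist, since~\eqref{eq:par} gives
\[
|Y|-s_r\ge\bigl(\theta+\eps/2-(3r+6)\gamma\bigr)t\ge(\theta+\gamma)t' .
\]
All red degrees are at most $t$, so $t\ge\sum_{y\in Y}f(y)\ge t'\bigl(f_0+\dots+f_{r-1}+(\theta+\gamma)f_r\bigr)$. Therefore $0<g_0\le\dots\le g_r$ and
\begin{equation}\label{eq:g}
g_0+\dots+g_{r-1}+(\theta+\gamma)g_r\le\frac1{1+2\gamma}+(r+2)\gamma^2\le1-\gamma .
\end{equation}
A vertex with $i$ earlier neighbours that goes to $Y$ will be embedded at some $y$ with $f(y)\le g_i$. We now construct an ordering of $H$ that allows us to exploit~\eqref{eq:g}.

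Fix a numbering of $V(H')$, and a partition $V_1,\dots,V_M$ of $V(H')$ with $M=O(1)$ in which any two vertices of one class are at distance at least $5$ in $H'$. Neither depends on $\mu$. Give each $v\in V(H')$ a random \emph{label}, consisting of a uniform number $\theta_v\in[\theta,\theta+\gamma]$ and a coin toss, all independently. The coin makes $v$ \emph{active} with probability $1/(2h)$ if $\theta>1/2$. If $\theta\le1/2$, then no vertex is active.

We list the vertices of $H$, starting with those of $W$. Some of them will be designated as roots and some as greedy. The \emph{count} of an unlisted vertex is its current number of listed neighbours. There are stages $i=0,\dots,r-1$, each consisting of $M$ rounds. In stage $i$, an unlisted vertex $v$ is \emph{full} if
\begin{itemize}
\item its count exceeds $r$, or
\item its count equals $r$, and either $g_i\ge\theta_vg_r$ or one of its listed neighbours is a root.
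\end{itemize}
In round $j$ of stage $i$, we do the following for each unlisted $u\in V_j$ of count exactly $i$. If $u$ has a full neighbour, we list the one with the smallest number, and call that neighbour a \emph{root} if its count is $r$. Otherwise we list $u$ and call it \emph{greedy}. The operations within a round do not affect each other, and the vertices they list are at distance at least $3$ in $H'$. After the last stage we list all remaining vertices, which we call \emph{leftover}.

The \emph{predecessors} of $v\in V(H')$ are its neighbours in $H$ that are listed before it and are not leftover. Let $p(v)$ be their number. We will use two facts, both immediate by induction.
\begin{enumerate}
\item[(O1)] During stage $i$ every unlisted vertex has count at least $i$, and after that stage at least $i+1$. In particular, $p(v)\ge r$ for every $v\in V(H')$ that is not greedy.
\item[(O2)] If a root is listed in stage $i$, then $g_i\ge\theta g_r$.
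\end{enumerate}

For $w\in V(H')$, let $z(w)$ be the number of roots among its first $r$ predecessors (among all of them if $p(w)<r$). If $\theta>1/2$, then $w$ \emph{cancels} every active root among its predecessors, except for the first $\lceil\theta(z(w)+1)\rceil-1$ active roots among its first $r$ predecessors. Let $B_0$ consist of the greedy vertices together with the active roots that are not cancelled by any vertex. Every $u\in B_0$ has $p(u)\le r$.

\begin{claim}\label{cl:weight}
For every $w\in V(H')$, the sum of $g_{p(u)}$ over the predecessors $u\in B_0$ of $w$ is at most $1-\gamma$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:weight}]
Write $z:=z(w)$. Suppose that the $k$th predecessor $u$ of $w$, where $k\le r$, is listed in stage $i$. Then $i\le k-1$ by (O1). If $u$ is greedy, then $g_{p(u)}=g_i\le g_{k-1}$. If $u$ is a root, then $\theta g_r\le g_{k-1}$ by (O2). So the greedy vertices among the first $r$ predecessors contribute at most $g_0+\dots+g_{r-1}-z\theta g_r$. By the cancellation rule, the roots contribute at most $\theta(z+1)g_r$, and they contribute nothing if $z=0$.

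If $w$ has no further greedy predecessor, we are done by~\eqref{eq:g}. Any further one is listed, in some stage $i$, while $w$ has count at least $r$ and is not full. It is therefore the $(r+1)$st predecessor, and we have $z=0$ and $g_i<\theta_wg_r\le(\theta+\gamma)g_r$. Again~\eqref{eq:g} gives the result.
\end{proof}

Next we show that, on average, each vertex outside $B_0$ accounts for at least $h$ edges of $H$.

\begin{claim}\label{cl:size}
We have $\E|V(H')\setminus B_0|\le m/h$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:size}]
If $\theta\le1/2$, then $h\le r$ and the claim follows from (O1). So let $\theta>1/2$, which gives $h>r$. Condition on the numbers $\theta_v$. This determines the ordering, the roots and the greedy vertices, and leaves the coins independent.

We first bound the expected number of cancellations made by a vertex $w$. Let $z:=z(w)$ and $a:=\lceil\theta(z+1)\rceil$. If $k$ roots among its first $r$ predecessors are active, then $w$ cancels $\max\{k-a+1,0\}\le\binom ka$ of them. This is zero if $a>z$. If $a\le z$, then $\theta(z+1)\le z$, that is, $1-\theta\ge1/(z+1)$. Moreover $a>(z+1)/2$, so $2\le a\le z\le2a-2$. Using $z\le r<h$ and $(2a-2)(2a-1)\le2^aa!$, we obtain
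\[
h\,\E\binom ka=h\binom za(2h)^{-a}\le\frac{z}{2^aa!}\le\frac1{z+1}\le1-\theta .
\]
Each of the other $j(w):=\max\{p(w)-r,0\}$ predecessors is an active root with probability at most $1/(2h)$. Hence $h$ times the expected number of cancellations made by $w$ is at most $j(w)/2+1-\theta$, and it is zero if $p(w)=0$.

Now $|V(H')\setminus B_0|$ is at most the number of non-greedy vertices, minus the number of active roots, plus the number of cancellations. Multiply by $h$, take expectations, and recall that $h+1-\theta=r+1/2$. The contribution of a vertex $w$ is bounded as follows.
\begin{itemize}
\item If $w$ is greedy, it contributes at most $1-\theta$, and nothing if $p(w)=0$. So it contributes at most $p(w)$.
\item If $w$ is a root, it contributes at most $h-1/2+1-\theta=r=p(w)$.
\item If $p(w)>r$, it contributes at most $r+1/2+j(w)/2\le p(w)$.
\item Otherwise $w$ is leftover and $p(w)=r$, and it contributes at most $p(w)+1/2$. Since $\delta\ge r+1$, it has a leftover neighbour.
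\end{itemize}
The total is at most $\sum_wp(w)$ plus the number of edges between leftover vertices, which is at most $m$.
\end{proof}

By the \emph{status} of $v\in V(H')$ we mean the stage and round in which it is listed (or the fact that it is leftover), the value $p(v)$, and whether it lies in $B_0$. There are $O(1)$ rounds, so the status of $v$ depends only on the labels within bounded distance of $v$ in $H'$. As $H'$ has maximum degree at most $D$, changing one label changes $O(1)$ statuses.

By Claim~\ref{cl:size} we have $\E|V(H)\setminus B_0|\le(1-\frac{\eps}{2h})t+\gamma t\le(1-6\gamma)t$. The bounded differences inequality shows that $|B_0|\ge b$ with probability $1-e^{-\Omega(n)}$. Let $B$ consist of the $\min\{b,|B_0|\}$ vertices of $B_0$ with the smallest numbers, and let $A:=V(H')\setminus B$. Then
\begin{equation}\label{eq:A}
\E|A|\le(1-3\gamma)t ,
\end{equation}
and changing one label changes $B$ in $O(1)$ vertices.

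We now embed $B$ in $Y$ at random, in the order of the list. At any moment, for $v\in A$, let $L(v)$ be the set of vertices of $T'$ joined in blue to the images of all neighbours of $v$ embedded so far. Let $\rho(s):=\min\{1,\max\{0,s\}\}$. When $u\in B$ is to be embedded, a vertex $y\in Y$ gets weight $0$ if it is already used or is joined in red to the image of a predecessor of $u$ in $W\cup B$. Every other $y\in Y$ gets weight
\begin{equation}\label{eq:weight}
\rho\left(\frac{g_{p(u)}-f(y)}{\gamma^2}\right)\prod_v\rho\left(\frac{2\mu(L(v)\setminus\Gamma(y))}{\gamma\,\mu(L(v))}-1\right),
\end{equation}
where $v$ ranges over the predecessors of $u$ in $A$. The image of $u$ is chosen with probability proportional to the weights. We use $\rho$ in place of sharp cut-offs so that the process depends continuously on $\mu$.

\begin{claim}\label{cl:runs}
At every step the total weight is at least $\gamma t$, and $\mu(L(v))\ge\beta:=\gamma(\gamma/2)^D$ for all $v\in A$.
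\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:runs}]
We argue by induction along the process. If $u$ is embedded at $y$, then $y$ has positive weight, so $f(y)\le g_{p(u)}$. By Claim~\ref{cl:weight}, the predecessors of $v\in A$ thus remove measure at most $1-\gamma$ from $L(v)$ in total. Every other neighbour of $v$ in $B$ is embedded after them and has $v$ as a predecessor. By~\eqref{eq:weight}, it preserves at least a $\gamma/2$ proportion of $\mu(L(v))$. This proves the second assertion.

Now let $u$ be the next vertex to be embedded, and let $v\in A$ be one of its predecessors. The factor of $v$ in~\eqref{eq:weight} equals $1$ unless $\mu(L(v)\cap\Gamma(y))>(1-\gamma)\mu(L(v))$. Since $\sum_{y\in Y}\mu(L(v)\cap\Gamma(y))\le t\,\mu(L(v))$, this happens for at most $t/(1-\gamma)\le t'$ vertices $y$. Each predecessor in $W\cup B$ excludes at most $t\le t'$ vertices, and fewer than $b$ vertices of $Y$ are used. The first factor in~\eqref{eq:weight} equals $1$ for at least $s_{p(u)}\ge b+p(u)t'+\gamma t$ vertices $y$. So at least $\gamma t$ vertices have weight $1$.
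\end{proof}

The process therefore produces a blue copy of $H[W\cup B]$. Since $T$ is a blue clique, it only remains to find distinct representatives of the final sets $L(v)$, $v\in A$. Define the \emph{load} of $x\in T'$ and its mean by
\[
\lambda(x):=\sum_{v\in A:\ x\in L(v)}\frac{\mu(x)}{\mu(L(v))},\qquad F_x(\mu):=\E\,\lambda(x),
\]
where the expectation is over both the labels and the images. Note that $\sum_x\lambda(x)=|A|$, and that each summand of $\lambda(x)$ is at most $1/(\beta\gamma t)=O(1/n)$.

\begin{claim}\label{cl:conc}
The map $F$ is continuous on $\mathcal M$. For every $\mu\in\mathcal M$, with positive probability $\lambda(x)\le F_x(\mu)+\gamma$ for all $x\in T'$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:conc}]
An outcome of the process is described by the truth values of the inequalities $g_i\ge\theta_vg_r$, the coins, and the sequence of images. So there are finitely many outcomes. The numbers $g_i\ge\gamma^2$ are continuous in $\mu$ and the $\theta_v$ are uniform on an interval, so the probability of any given truth values and coins is continuous in $\mu$. Suppose that the probability of some initial part of an outcome is continuous. Where it is positive, the conditional probability of the next image is continuous, by~\eqref{eq:weight} and Claim~\ref{cl:runs}. As conditional probabilities are bounded, the product is continuous everywhere. Likewise, the value of $\lambda(x)$ on an outcome is bounded and continuous wherever that outcome has positive probability. Hence $F$ is continuous.

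For the second assertion, fix $\mu$ and $x$. We expose the labels one at a time, and then the images. To have a fixed schedule, we allow one step for each pair consisting of one of the $rM$ rounds and a vertex of $H'$, doing nothing unless that vertex lies in $B$ and is listed in that round. There are $O(n)$ steps. We show that changing the result of one step changes the conditional expectation of $\lambda(x)$ by $O(1/n)$. Azuma's inequality then gives $\mathbb P(\lambda(x)>F_x(\mu)+\gamma)\le e^{-\Omega(n)}$, and a union bound over $x$ completes the proof.

Consider two runs that first differ at a given step. Give them the same remaining labels, and couple each later pair of images so that they agree with the largest possible probability. Call a vertex \emph{discordant} if its status, its membership of $B$, or its image (once chosen) differs between the runs. The given step directly makes $O(1)$ vertices discordant: those whose status or membership of $B$ changes if it exposes a label, and a single vertex if it exposes an image. Call these vertices \emph{sources}.

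Suppose that $u$ is about to be embedded, that $Z$ vertices are currently discordant, and that none of them is within distance $2$ of $u$ in $H'$. Then the two weight functions for $u$ differ only at vertices of $Y$ used in exactly one of the runs, and there are at most $2Z$ of those. By Claim~\ref{cl:runs}, the two images of $u$ differ with probability $O(Z/n)$. If they do, we declare $u$ a source as well.

Any discordant vertex that is not a source lies within distance $2$ of a source or of a discordant vertex from an earlier round. Here we use that vertices listed in the same round are at distance at least $3$. So every discordant vertex is within distance $2rM$ of a source, and $Z=O(S)$, where $S$ is the current number of sources. Each step therefore increases $S$ by at most one, and does so with conditional probability $O(S/n)$. At the end we have $\E S\le O(1)\cdot(1+O(1/n))^{O(n)}=O(1)$, and hence $\E Z=O(1)$. The summand of $v$ in $\lambda(x)$ is the same in both runs unless $v$ or one of its neighbours is discordant. So the expected difference between the two loads is $O(1/n)$, as required.
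\end{proof}

Finally, we choose $\mu$. By~\eqref{eq:A} and Claim~\ref{cl:conc}, Lemma~\ref{lem:fixed} applies to the set $T'$ with $a=\gamma t$ and $\sigma=(1-3\gamma)t$. Since $|T'|\ge(1-\gamma)t$, it gives $\mu\in\mathcal M$ with
\[
F_x(\mu)\le\frac{1-3\gamma}{1-2\gamma}\le1-\gamma\qquad\text{for all }x\in T'.
\]
By Claim~\ref{cl:conc}, some outcome of the process for this $\mu$ has $\lambda(x)\le1$ for all $x\in T'$. For any $A'\subseteq A$, writing $U:=\bigcup_{v\in A'}L(v)$, we then have
\[
|A'|=\sum_{v\in A'}\sum_{x\in L(v)}\frac{\mu(x)}{\mu(L(v))}\le\sum_{x\in U}\lambda(x)\le|U| .
\]
By Hall's theorem the sets $L(v)$, $v\in A$, have distinct representatives. These complete a blue copy of $H$, contrary to our choice of $H$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} R. Aharoni and P. Haxell, Hall's theorem for hypergraphs, \emph{J. Graph Theory} 35 (2000), 83--88.

\bibitem{AKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi, A note on Ramsey numbers, \emph{J. Combin. Theory Ser. A} 29 (1980), 354--360.

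\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th edition, Wiley, 2016.

\bibitem{ABD} J. Anderson, A. Bernshteyn and A. Dhawan, Coloring graphs with forbidden almost bipartite subgraphs, \emph{Random Structures Algorithms} (2025); arXiv:2203.07222.

\bibitem{CFMPP} S. Cambie, A. Freschi, P. Morawski, K. Petrova and A. Pokrovskiy, Ramsey number of a cycle versus a graph of a given size, arXiv:2601.10238 (2026).

\bibitem{Chv} V. Chv\'atal, Tree-complete graph Ramsey numbers, \emph{J. Graph Theory} 1 (1977), 93.

\bibitem{EFRS} P. Erd\H{o}s, R. J. Faudree, C. C. Rousseau and R. H. Schelp, A Ramsey problem of Harary on graphs with prescribed size, \emph{Discrete Math.} 67 (1987), 227--233.

\bibitem{ES} P. Erd\H{o}s and G. Szekeres, A combinatorial problem in geometry, \emph{Compositio Math.} 2 (1935), 463--470.

\bibitem{GK} W. Goddard and D. J. Kleitman, An upper bound for the Ramsey numbers $r(K_3,G)$, \emph{Discrete Math.} 125 (1994), 177--182.

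\bibitem{HS} P. Hartman and G. Stampacchia, On some non-linear elliptic differential-functional equations, \emph{Acta Math.} 115 (1966), 271--310.

\bibitem{Kim} J. H. Kim, The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$, \emph{Random Structures Algorithms} 7 (1995), 173--207.

\bibitem{LS} P.-S. Loh and B. Sudakov, Independent transversals in locally sparse graphs, \emph{J. Combin. Theory Ser. B} 97 (2007), 904--918.

\bibitem{Rad} S. P. Radziszowski, Small Ramsey numbers, \emph{Electron. J. Combin.}, Dynamic Survey DS1.

\bibitem{Sid91} A. F. Sidorenko, An upper bound on the Ramsey number $R(K_3,G)$ depending only on the size of the graph $G$, \emph{J. Graph Theory} 15 (1991), 15--17.

\bibitem{Sid93} A. F. Sidorenko, The Ramsey number of an $n$-edge graph versus triangle is at most $2n+1$, \emph{J. Combin. Theory Ser. B} 58 (1993), 185--196.

\end{thebibliography}

\end{document}
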